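\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{An elementary derivation of the bulk limit of the finitized bead process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finitized bead process is the uniform measure on $pq$ interlacing particles carried by
$p+q-1$ parallel segments. Fleming, Forrester and Nordenstam showed that it is determinantal,
with a kernel built from Jacobi polynomials, and that its bulk scaling limit is Boutillier's
bead process. We give a short proof. The kernel is a derivative of a single polynomial,
truncated in the Bernstein basis. An elementary inequality shows that on a suitable circle
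this truncation is nearly multiplication by the indicator function of an arc. Cauchy's formula
then gives the bulk limit at every interior point of the support, and with it the global density.
Neither asymptotics of Jacobi polynomials nor the method of steepest descent is needed.
\end{abstract}

\maketitle

\section{Introduction}
Fix integers $1\le p\le q$ and put $N=p+q$. Take $N-1$ parallel copies of the segment $(0,1)$,
called lines $t=1,\dots,N-1$, and on line $t$ place $r(t)=\min(t,p,N-t)$ beads at heights
$x^{(t)}_1>\dots>x^{(t)}_{r(t)}$. Ask that
\begin{equation}\label{interlace}
x^{(t+1)}_{i+1}<x^{(t)}_i<x^{(t+1)}_i\quad(t<q),\qquad\qquad
x^{(t)}_{i+1}<x^{(t+1)}_i<x^{(t)}_i\quad(t\ge q),
\end{equation}
where an inequality naming an absent bead is dropped. Normalized Lebesgue measure on these
configurations is the finitized bead process of Fleming, Forrester and Nordenstam \cite{FFN}.
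Its correlation function $\rho(t_1,x_1;\dots;t_n,x_n)$ is the density for finding a bead at
height $x_i$ on line $t_i$ for each $i$.

The main result of \cite{FFN} is that $\rho$ is a determinant with a kernel given by Jacobi
polynomials (Proposition 5.1 there), and that around the midpoint of the occupied part of a line
it scales to the correlation function of the infinite bead process of Boutillier \cite{Bo09}
(Proposition 6.4 and Corollary 6.5). The kernel is found by discretizing the lines and inverting
a block matrix, following the $L$-ensemble method of \cite{BR05}. For the limit, a corrected
form of the Chen--Ismail expansion \cite{CI91} of Jacobi polynomials with growing parameters is
inserted into each term of the kernel, and the result is treated as a Riemann sum.

A second route, through double contour integrals, has since become available. Metcalfe
\cite{Me13} expressed the kernel for Gelfand--Tsetlin patterns with a fixed top row by Lagrange
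interpolation polynomials, and obtained the sine kernel on a single line by saddle point
analysis. The beads are also the entries of a Poissonized Young tableau of rectangular shape.
For tableaux of any shape Gorin and Rahman \cite{GR19} derived a double contour integral kernel
as a limit of a formula of Petrov \cite{Pe14}. By steepest descent on that integral, Borga,
Boutillier, F\'eray and M\'eliot \cite{BBFM} proved convergence to the bead process throughout
the bulk, for the dilations of any fixed diagram. These works cover more general models
than the one considered here.

Our purpose is to prove the result of \cite{FFN} directly from (\ref{interlace}), with less
machinery than either route requires. The asymptotic analysis is replaced by one explicit
inequality for polynomials, Lemma \ref{key}, which follows from Parseval's identity and the
inequalities of Cauchy--Schwarz and of the means. There is no double integral, and there are no
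descent contours to construct. All lines and all interior points of the support are treated
together.

In Section 2 the beads are read as the jumps of $p$ walkers, as in \cite{BBDS06,Bo09}, and
counted with the free fermion transfer operator. This is a standard device for dimer models
(see e.g.\ \cite{BBCCR,St20}), and the little that we need of it is proved. Section 3 gives
the kernel, first in a form which is a confluent analogue of Metcalfe's interpolation formula,
and then, after an integration by parts, in the Jacobi form of \cite{FFN}. Section 4 contains
the inequality and the bulk limit, and uses only the first form. In Section 5 the global
density \cite[Theorem 3.2]{FFN} is obtained as a by-product.

\section{Lattice paths model}
For $1\le i\le p$ and $i\le t<i+q$ write $u_{i,t}=x^{(t)}_{i-\max(t-q,0)}$. Then
(\ref{interlace}) becomes
\[
u_{i+1,t+1}<u_{i,t}<u_{i,t+1}.
\]
Regard height as time, and let walker $i$ start from site $i$ and jump from $t$ to $t+1$ at
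time $u_{i,t}$. The inequalities say that each walker makes its jumps in order, and enters a site
only after the walker ahead has left it. So a bead configuration is the same as a history of $p$
walkers who move from the sites $1,\dots,p$ to the sites $q+1,\dots,N$ in unit time, and never
share a site.

Put $M=N-1$, and let $V$ be the space of real polynomials in $z$ of degree at most $M$. We
represent site $t$ by the basis vector $e_t=z^{N-t}/(N-t)!$. For $t<N$ let $E_t$ send $e_t$ to
$e_{t+1}$ and the other basis vectors to zero. Then
\[
E_tf=f^{(N-t)}(0)\,e_{t+1},\qquad \sum_{t}E_t=\partial:=\frac{d}{dz},\qquad
(e^{x\partial}f)(z)=f(z+x).
\]
The initial and final sites will enter through the truncation of the Bernstein expansion,
\begin{equation}\label{Pi}
\Pi\sum_{j=0}^{M}h_jz^j(1-z)^{M-j}=\sum_{j=q}^{M}h_jz^j(1-z)^{M-j}.
\end{equation}
Thus $\Pi$ is a projection onto the space $V_0=\operatorname{span}(e_1,\dots,e_p)$ of multiples
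of $z^q$, and $f-\Pi f$ is always a multiple of $(1-z)^p$. Finally, set
\[
g_{s,y}(z)=\frac{(z-y)^{M-s}}{(M-s)!}\qquad(1\le s\le M).
\]

\begin{lemma}\label{transfer}
Let $0<x_1<\dots<x_n<1$. Define $T_if=f^{(N-t_i)}(x_i)\,g_{t_i,x_i}$ and
$T=(1+c_nT_n)\cdots(1+c_1T_1)$. Then $\rho(t_1,x_1;\dots;t_n,x_n)$ is the coefficient of
$c_1\cdots c_n$ in $\det(\Pi T|_{V_0})$.
\end{lemma}

\begin{proof}
Represent walkers at $i_1<\dots<i_p$ by $e_{i_1}\wedge\dots\wedge e_{i_p}$. An operator $A$ on
$V$ acts on such products in two ways: as $\Lambda(A)$, on all factors at once, and as
$\widehat A$, on one factor at a time with the results added. The map $\Lambda$ is
multiplicative, $\exp\widehat A=\Lambda(e^A)$, and $\Lambda(1+cE_t)=1+c\widehat E_t$ because
$E_t$ has rank one.

The operator $\widehat E_t$ performs the jump from $t$ to $t+1$ if it is allowed, and gives zero
otherwise. No sign arises, since the order of the walkers is kept. The ordered times of $m$ jumps
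in an interval of length $\tau$ fill a simplex of volume $\tau^m/m!$. Hence the volume of the
histories joining two states over such an interval is a matrix element of
\[
\sum_{m\ge0}\frac{\tau^m}{m!}\Big(\sum_t\widehat E_t\Big)^m=\Lambda(e^{\tau\partial}).
\]
Prescribing a bead at $(t_i,x_i)$ inserts $\widehat E_{t_i}$ at time $x_i$. So, if $Z$ is the
total volume, $Z\rho$ is the coefficient of $c_1\cdots c_n$ in the matrix element, from the initial to
the final state, of
\[
\Lambda\big(e^{(1-x_n)\partial}(1+c_nE_{t_n})e^{(x_n-x_{n-1})\partial}\cdots
(1+c_1E_{t_1})e^{x_1\partial}\big)=\Lambda(e^{\partial}T).
\]
Here we used $T_i=e^{-x_i\partial}E_{t_i}e^{x_i\partial}$. The coordinates of $e^\partial f$
along $e_{q+1},\dots,e_N$ are $\Psi f:=(f^{(p-1)}(1),\dots,f(1))$, and $\Psi=\Psi\Pi$. The
matrix element is therefore
\[
\det(\Psi T|_{V_0})=\det(\Psi|_{V_0})\det(\Pi T|_{V_0}).
\]
Taking $T=1$ shows that the first factor is $Z$.
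\end{proof}

\section{Correlation functions}
\subsection*{Formalism}
Let $H$ be the unit step function, with $H(0)=\frac12$, and define
\begin{equation}\label{K}
K(s,y;t,x)=(\Pi g_{s,y})^{(N-t)}(x)-H(x-y)\,g_{s,y}^{(N-t)}(x).
\end{equation}

\begin{prop}\label{det}
For distinct heights $x_1,\dots,x_n$,
\begin{equation}\label{rho}
\rho(t_1,x_1;\dots;t_n,x_n)=\det[K(t_i,x_i;t_j,x_j)]_{i,j=1}^n.
\end{equation}
\end{prop}

\begin{proof}
We may assume $x_1<\dots<x_n$. Let $G:\mathbb R^n\to V$ have columns $g_i=g_{t_i,x_i}$, and let
$\ell:V\to\mathbb R^n$ have components $\ell_i(f)=f^{(N-t_i)}(x_i)$. Put
$C=\operatorname{diag}(c_i)$, and let $L$ be the strictly lower triangular matrix with
$L_{ij}=\ell_i(g_j)$ for $i>j$. Multiplying out the product in Lemma \ref{transfer} gives
\[
T=1+G(C+CLC+CLCLC+\cdots)\ell=1+G(1-CL)^{-1}C\ell .
\]
Since $\det(1+AB)=\det(1+BA)$ and $\det(1-CL)=1$,
\[
\det(\Pi T|_{V_0})=\det\big(1+(1-CL)^{-1}C\ell\Pi G\big)=\det\big(1+C(\ell\Pi G-L)\big).
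\]
The coefficient of $c_1\cdots c_n$ is $\det(\ell\Pi G-L)$. As $\ell_i(g_i)=0$, the $(i,j)$ entry
of this matrix is $K(t_j,x_j;t_i,x_i)$.
\end{proof}

Coinciding heights form a null set, on which we take (\ref{rho}) as the definition of $\rho$.

\subsection*{Explicit formulas}
The Jacobi polynomials $\tilde P^{(a,b)}_j(x)=P^{(a,b)}_j(1-2x)$ are given by
\cite[Chapter IV]{Sz75}
\begin{align*}
\tilde P^{(a,b)}_j(x)&=\frac{1}{j!\,x^a(1-x)^b}\frac{d^j}{dx^j}\big(x^{j+a}(1-x)^{j+b}\big)\\
&=(j+b)!\sum_{i=0}^j\frac{(-1)^{j-i}(j+a+b+1)_i}{i!\,(j-i)!\,(b+i)!}(1-x)^i,
\end{align*}
where $(\cdot)_i$ is the rising factorial, and are taken to be zero for $j<0$. They are
orthogonal on $(0,1)$ for the weight $x^a(1-x)^b$, with squared norms
\[
\mathcal N^{(a,b)}_j=\frac{(j+a)!\,(j+b)!}{(2j+a+b+1)\,j!\,(j+a+b)!}.
\]
The first expression gives the first of the following rules, and termwise differentiation of the
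second gives the other two:
\begin{equation}\label{rules}
\begin{aligned}
\big(x^a(1-x)^b\tilde P^{(a,b)}_j\big)'&=(j+1)\,x^{a-1}(1-x)^{b-1}\tilde P^{(a-1,b-1)}_{j+1},\\
\big((1-x)^b\tilde P^{(a,b)}_j\big)'&=-(j+b)(1-x)^{b-1}\tilde P^{(a+1,b-1)}_{j},\\
\big(\tilde P^{(a,b)}_j\big)'&=-(j+a+b+1)\,\tilde P^{(a+1,b+1)}_{j-1}.
\end{aligned}
\end{equation}
We adopt the notation of \cite{FFN}, extended to the empty lines $t=0$ and $t=N$. Thus
\[
Q^{(t)}_l=\tilde P^{(|p-t|,|q-t|)}_{r(t)-l},\qquad
\mathcal N^{(t)}_l=\mathcal N^{(|p-t|,|q-t|)}_{r(t)-l},
\]
and $a_t$, $b_t$, $\mathcal C^{(t)}_l$ are given by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&a_t(x)&b_t(x)&\mathcal C^{(t)}_l\\ \hline
0\le t\le p&(-x)^{p-t}(1-x)^{q-t}&(-1)^{p-t}&(t-l)!/(p-l)!\\
p\le t\le q&(1-x)^{q-t}&x^{t-p}&(q-l)!/(N-t-l)!\\
q\le t\le N&1&x^{t-p}(1-x)^{t-q}&(t-l)!/(p-l)!
\end{array}
\]
The product $a_tb_t$ is the orthogonality weight of the $Q^{(t)}_l$. For $l\le\min(p,t)$ put
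$\psi^t_l=\mathcal C^{(t)}_la_tQ^{(t)}_l$. The three rules (\ref{rules}), one for each row of the
table, then read
\begin{equation}\label{ladder}
\psi^t_l=-(\psi^{t-1}_l)'\qquad\big(1\le t\le N,\ \ l\le\min(p,t-1)\big).
\end{equation}

\begin{prop}\label{jacobi}
For $1\le s,t\le N-1$ and $0<x,y<1$,
\[
K(s,y;t,x)=\begin{cases}
\displaystyle a_s(y)b_t(x)\sum_{l=1}^{\min(t,p,N-s)}\frac{\mathcal C^{(s)}_l}{\mathcal C^{(t)}_l}
\frac{Q^{(s)}_l(y)Q^{(t)}_l(x)}{\mathcal N^{(t)}_l},&s\ge t,\\[16pt]
\displaystyle-a_s(y)b_t(x)\sum_{l=-\infty}^{0}\frac{\mathcal C^{(s)}_l}{\mathcal C^{(t)}_l}
\frac{Q^{(s)}_l(y)Q^{(t)}_l(x)}{\mathcal N^{(t)}_l},&s<t.
\end{cases}
\]
\end{prop}

\begin{proof}
Fix $s,y$, write $g=g_{s,y}$, and let $F_t(x)$ be the right side of (\ref{K}), for $0\le t\le N$.
It is the $(N-t)$th derivative of $\Pi g$ for $x<y$, and of $\Pi g-g$ for $x>y$. So it vanishes
to order at least $t-p$ at $0$ and $t-q$ at $1$, and $F_t/b_t$ is a polynomial on each side of
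$y$. The Jacobi expansion of this function is
\begin{equation}\label{expansion}
\frac{F_t}{b_t}=\sum_{l\le r(t)}\frac{\kappa_l(t)}{\mathcal C^{(t)}_l\mathcal N^{(t)}_l}\,Q^{(t)}_l,
\qquad \kappa_l(t):=\int_0^1F_t\psi^t_l\,dx.
\end{equation}
Away from $y$ we have $F_t'=F_{t-1}$, and at $y$ the function $F_t$ jumps by
$-g^{(N-t)}(y)=-\delta_{t,s+1}$. The product $F_t\psi^{t-1}_l$ vanishes at $0$, through its
first factor if $t>p$ and through its second if $t\le p$. Likewise it vanishes at $1$.
Integration by parts with (\ref{ladder}) therefore gives
\[
\kappa_l(t)=\kappa_l(t-1)-\delta_{t,s+1}\psi^s_l(y)\qquad\big(l\le\min(p,t-1)\big).
\]
If $l\le0$ then $\kappa_l(0)=0$, because $F_0=0$. Hence $\kappa_l(t)$ is $-\psi^s_l(y)$ for $t>s$
and zero for $t\le s$. If $1\le l\le p$ then $\kappa_l(N)=0$, because $Q^{(N)}_l=0$. Hence
$\kappa_l(t)$, for $t\ge l$, is zero when $t>s$ and $\psi^s_l(y)$ when $t\le s$. Substituting in
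(\ref{expansion}), and noting that $Q^{(s)}_l=0$ for $l>N-s$, gives both formulas.

For $s\ge t$ this is an identity between polynomials. For $s<t$ the expansion (\ref{expansion})
holds in the weighted $L^2$ space, and also pointwise. Indeed the Jacobi series of a piecewise
polynomial converges at each interior point to the mean of the one-sided limits, by
equiconvergence with a Fourier cosine series \cite[Theorem 9.1.2]{Sz75}.
\end{proof}

\section{Bulk scaling}
By (\ref{K}) and Cauchy's formula, the kernel is determined by the values of $\Pi g_{s,y}$ on a
circle about $y$. Suppose that $p\ge2$, $1\le s<M$ and $0<y<1$, and put
\begin{equation}\label{params}
\alpha=\frac{p-1}{M},\qquad\beta=\frac qM=1-\alpha,\qquad\sigma=\frac sM,\qquad
R=\sqrt{\frac{1-\sigma}{\sigma}\,y(1-y)}.
\end{equation}
We show that on the circle of radius $R$ the truncation keeps almost all of $g_{s,y}$ on one arc,
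and almost none of it on the other. A dichotomy of this kind is familiar for sections of the
exponential and binomial series; see \cite{JN09} and the references there. Below, $\chi$ denotes an
indicator function.

\begin{lemma}\label{key}
Let $|w-y|=R$, and suppose that $\delta:=\sigma|w|^2/y-\beta$ is not zero. Then
\[
\left|\frac{\Pi g_{s,y}(w)}{g_{s,y}(w)}-\chi_{\delta>0}\right|\le\frac{e^{-M\delta^2}}{\sqrt{|\delta|}}.
\]
\end{lemma}

\begin{proof}
Consider the homogeneous polynomial
\[
h(A,B)=(A+B)^s\big((1-y)A-yB\big)^{M-s}=\sum_{j=0}^Mh_jA^jB^{M-j}.
\]
Since $h(z,1-z)=(z-y)^{M-s}$, the $h_j$ are the coefficients of $(M-s)!\,g_{s,y}$ in (\ref{Pi}).
Put $A_0=\sqrt{\beta y/\sigma}$ and $B_0=\sqrt{\alpha(1-y)/\sigma}$. For all complex $A,B$,
\begin{equation}\label{quad}
\sigma|A+B|^2+(1-\sigma)\frac{|(1-y)A-yB|^2}{R^2}=\beta\frac{|A|^2}{A_0^2}+\alpha\frac{|B|^2}{B_0^2},
\end{equation}
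as both sides equal $\sigma|A|^2/y+\sigma|B|^2/(1-y)$. When $|A|=A_0$ and $|B|=B_0$ the right side
is $1$, so the weighted inequality of arithmetic and geometric means gives $|h(A,B)|\le R^{M-s}$.
By Parseval's identity,
\begin{equation}\label{parseval}
\sum_{j=0}^M\big(h_jA_0^jB_0^{M-j}\big)^2\le R^{2(M-s)}=|h(w,1-w)|^2.
\end{equation}

Now let $U=|w|^2/A_0^2$ and $W=|1-w|^2/B_0^2$. At $(A,B)=(w,1-w)$ the left side of (\ref{quad})
is $1$. Hence
\[
\beta U=\beta+\delta,\qquad\alpha W=\alpha-\delta\le1,\qquad U-W=\frac{\delta}{\alpha\beta}.
\]
The quantity to be bounded is $|\sum h_jw^j(1-w)^{M-j}|/|h(w,1-w)|$, where the sum is over
$j\ge q$ if $\delta<0$ and over $j<q$ if $\delta>0$. By (\ref{parseval}) and the Cauchy--Schwarz
inequality its square is at most $\sum U^jW^{M-j}$, over the same range. In both cases the terms
decrease geometrically away from $j=q$, so
\[
\sum U^jW^{M-j}\le\frac{U^qW^{M-q+1}}{|U-W|}\le\frac{(U^\beta W^\alpha)^M}{|\delta|}.
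\]
It remains to use $U^\beta W^\alpha\le e^{-2\delta^2}$, which is the two-point case of Pinsker's
inequality. To verify it, note that $\beta\log(1+\delta/\beta)+\alpha\log(1-\delta/\alpha)$
vanishes at $\delta=0$ and has derivative $-\delta/\big((\beta+\delta)(\alpha-\delta)\big)$, in
which the denominator is at most $\frac14$.
\end{proof}

Parametrize the circle by $w=y+R/v$ with $v=e^{i\theta}$. Then
\begin{equation}\label{delta}
\delta=2\sigma R(\cos\theta-\gamma_p),\qquad
\gamma_p:=\frac{\beta-\sigma y-(1-\sigma)(1-y)}{2\sqrt{\sigma(1-\sigma)y(1-y)}},
\end{equation}
and for $|x-y|<R$ Cauchy's formula for the derivatives in (\ref{K}) reads
\begin{multline}\label{cauchy}
K(s,y;t,x)=\frac{(N-t)!}{(M-s)!\,R^{s-t+1}}\\
\times\int_{-\pi}^{\pi}\Big(\frac{\Pi g_{s,y}(w)}{g_{s,y}(w)}-H(x-y)\Big)v^{s-t+1}
\Big(1-\frac{(x-y)v}{R}\Big)^{-(N-t+1)}\frac{d\theta}{2\pi}.
\end{multline}

We now let $p\to\infty$, with $q$ and a reference line $t_*$ chosen so that
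\begin{equation}\label{regime}
\frac{q-p}{p}\to k\in[0,\infty),\qquad\frac{t_*}{p}\to S\in(0,k+2).
\end{equation}
If $s-t_*$ is bounded and $y\to x_0\in(0,1)$, then $\gamma_p\to\gamma$ and $(M-s)/(pR)\to\mu$, where
\begin{equation}\label{gamma}
\gamma=\frac{S-1+(k+2-2S)x_0}{2\sqrt{S(k+2-S)x_0(1-x_0)}},\qquad
\mu=\sqrt{\frac{S(k+2-S)}{x_0(1-x_0)}}.
\end{equation}
Both arcs are present in the limit when $|\gamma|<1$. In view of the factorization
\begin{gather}\label{factor}
4S(k+2-S)x(1-x)-\big(S-1+(k+2-2S)x\big)^2=(k+2)^2(x-c_S)(d_S-x),\\
c_S,\ d_S=\frac{kS+k+2\mp2\sqrt{S(k+1)(k+2-S)}}{(k+2)^2},\nonumber
\end{gather}
this happens exactly when $c_S<x_0<d_S$. In that case
\begin{equation}\label{omega}
\frac{\mu\sqrt{1-\gamma^2}}{\pi}=\omega_S(x_0),\qquad
\omega_S(x):=\frac{k+2}{2\pi}\,\frac{\sqrt{(x-c_S)(d_S-x)}}{x(1-x)}.
\end{equation}
The kernel of the bead process with anisotropy $\gamma$ is \cite[Theorem 2]{Bo09}
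\[
J_\gamma(m,\eta)=\begin{cases}
\displaystyle\frac1{2\pi}\int_{|u|<1}e^{-iu\eta}\big(\gamma+iu\sqrt{1-\gamma^2}\big)^m\,du,&m\ge0,\\[12pt]
\displaystyle-\frac1{2\pi}\int_{|u|>1}e^{-iu\eta}\big(\gamma+iu\sqrt{1-\gamma^2}\big)^m\,du,&m<0,
\end{cases}
\]
where for $m=-1$ the integral is the limit over symmetric ranges.

\begin{thm}\label{bulk}
Assume (\ref{regime}), let $c_S<x_0<d_S$, and let $D$ be any scale with $D/p\to\omega_S(x_0)$.
For fixed integers $s_0,t_0$, and uniformly for bounded $X,Y$,
\begin{equation}\label{limit}
\frac{(p\mu)^{t_0-s_0}}{D}K\Big(t_*+s_0,x_0+\frac YD;\,t_*+t_0,x_0+\frac XD\Big)
\to\pi e^{\gamma\xi}J_\gamma\big(s_0-t_0,\pi(Y-X)\big),
\end{equation}
where $\xi=\pi(X-Y)/\sqrt{1-\gamma^2}$. Consequently, for fixed integers $t_i$ and uniformly
for bounded $X_i$,
\begin{equation}\label{rholimit}
\frac1{D^n}\rho\Big(t_*+t_1,x_0+\frac{X_1}D;\dots;t_*+t_n,x_0+\frac{X_n}D\Big)
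\to\det\big[\pi J_\gamma\big(t_i-t_j,\pi(X_i-X_j)\big)\big]_{i,j=1}^n.
\end{equation}
\end{thm}

\begin{proof}
Put $m=s_0-t_0$, and apply (\ref{cauchy}) with the arguments shown in (\ref{limit}). This is
allowed for large $p$, since $R$ has a positive limit. All estimates below are uniform for
bounded $X,Y$. The factor before the integral is asymptotic to $((M-s)/R)^{m+1}$, and so to
$(p\mu)^{m+1}$. By (\ref{omega}) the last factor of the integrand tends to $e^{\xi v}$, uniformly
in $\theta$. Also $H(x-y)=H(\xi)$.

The angle $\theta_p=\arccos\gamma_p$ tends to $\arccos\gamma\in(0,\pi)$. Hence by (\ref{delta})
there is an $\varepsilon>0$ such that $|\delta|\ge\varepsilon\big||\theta|-\theta_p\big|$ on
$[-\pi,\pi]$ for all large $p$. Lemma \ref{key} gives
\[
\int_{-\pi}^\pi\Big|\frac{\Pi g_{s,y}(w)}{g_{s,y}(w)}-\chi_{|\theta|<\theta_p}\Big|\,d\theta
\le\frac4\varepsilon\int_0^\infty e^{-Mu^2}\frac{du}{\sqrt u}=O(M^{-1/4}).
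\]
Therefore
\begin{equation}\label{arc}
\frac{K(s,y;t,x)}{(p\mu)^{m+1}}\to
I:=\frac1{2\pi i}\oint_{|v|=1}\big(\chi_{\Real v>\gamma}-H(\xi)\big)v^me^{\xi v}\,dv.
\end{equation}

It remains to recognize $I$. Let $\Gamma_+$ and $\Gamma_-$ be the arcs of the unit circle to the
right and to the left of the line $\Real v=\gamma$, both directed from the lower endpoint to the
upper. Then $2\pi iI$ is the combination of the integrals of $v^me^{\xi v}$ over $\Gamma_+$ and
$\Gamma_-$ with weights $1-H(\xi)$ and $H(\xi)$. If $m\ge0$, each arc may be replaced by the
chord. If $m<0$, the integral over $\Gamma_\pm$ equals that over a large semicircle with centre
$\gamma$ on the same side, minus the upward integral over the two pieces of its diameter outside
the unit circle. The semicircles contribute nothing in the limit. For $\xi\ne0$ this is Jordan's
lemma, as the only one that occurs lies on the side where $e^{\xi v}$ decays. For $\xi=0$ both
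integrals tend to zero if $m\le-2$, while if $m=-1$ they tend to $\pm\pi i$ and have equal
weights. Substituting $v=\gamma+iu\sqrt{1-\gamma^2}$ now gives, in every case,
\[
I=\sqrt{1-\gamma^2}\,e^{\gamma\xi}J_\gamma\big(m,\pi(Y-X)\big).
\]
As $p\mu/D\to\pi/\sqrt{1-\gamma^2}$, this proves (\ref{limit}). The factors $(p\mu)^{t_0-s_0}$
and $e^{\gamma\xi}$ amount to conjugation by diagonal matrices, so (\ref{rholimit}) follows from
(\ref{rho}).
\end{proof}

The form of the limit given in \cite{FFN} is the case of the midpoint.

\begin{cor}\label{mid}
Let $x_0=(c_S+d_S)/2$. If $k=0$ then $\gamma=0$. If $k>0$ then
\[
\frac{\sqrt{1-\gamma^2}}{\gamma}=\nu:=\frac{k+2}{k}\sqrt{\frac{k+1}{S(k+2-S)}},
\]
and the limit in (\ref{rholimit}) equals $\det[K^*(t_i,X_i;t_j,X_j)]_{i,j=1}^n$, where
\[
K^*(s_0,Y;t_0,X)=\begin{cases}
\displaystyle\int_0^1\Real\big(e^{\pi iu(X-Y)}(1+iu\nu)^{s_0-t_0}\big)\,du,&s_0\ge t_0,\\[10pt]
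\displaystyle-\int_1^\infty\Real\big(e^{\pi iu(X-Y)}(1+iu\nu)^{s_0-t_0}\big)\,du,&s_0<t_0.
\end{cases}
\]
\end{cor}

\begin{proof}
At the midpoint the numerator of $\gamma$ in (\ref{gamma}) is $2kS(k+2-S)/(k+2)^2$, and the square
root of (\ref{factor}) is $2\sqrt{S(k+1)(k+2-S)}/(k+2)$. The second divided by the first is
$\sqrt{1-\gamma^2}/\gamma$. Pairing $u$ with $-u$ shows that
$\pi J_\gamma(s_0-t_0,\pi(Y-X))=\gamma^{s_0-t_0}K^*(s_0,Y;t_0,X)$, and the powers of $\gamma$
cancel in the determinant.
\end{proof}

For the kernel itself, (\ref{limit}) says here that $p^{t_0-s_0}K/D$ tends to
$e^{\pi(X-Y)/\nu}(\mu\gamma)^{s_0-t_0}K^*$. In \cite[Proposition 6.4]{FFN} the power of $p$ is
not displayed and the two conjugating constants are printed differently. No correlation function
is affected by these factors.

\section{Global scaling}
The limit shape follows from the same formulas. Extend $\omega_S$ by zero outside $(c_S,d_S)$.

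\begin{cor}\label{global}
Under (\ref{regime}), $\rho(t_*,x)/p\to\omega_S(x)$ at each point of $(c_S,d_S)$ and in
$L^1(0,1)$. On compact subsets of $(0,1)\setminus[c_S,d_S]$ the density $\rho(t_*,x)$ is
exponentially small in $p$.
\end{cor}

\begin{proof}
Convergence on $(c_S,d_S)$ is the case $n=1$ of (\ref{rholimit}), since $\pi J_\gamma(0,0)=1$.
Setting $x=0$ and $x=1$ in (\ref{factor}) evaluates $c_Sd_S$ and $(1-c_S)(1-d_S)$. The elementary
integral $\int_c^d\sqrt{(x-c)(d-x)}\,dx/x=\pi\big(\frac{c+d}2-\sqrt{cd}\big)$, together with its
image under $x\mapsto1-x$, then gives
\[
\int_0^1\omega_S\,dx=\frac{k+2-|S-1|-|S-k-1|}{2}=\min(S,1,k+2-S)=\lim\frac{r(t_*)}p.
\]
So the total masses converge. The positive part of $\omega_S-\rho(t_*,\cdot)/p$ tends to zero in
$L^1$ by dominated convergence, and hence so does the negative part.

For the last claim take $s=t=t_*$ and $y=x$ in (\ref{cauchy}). On the compact set, $|\gamma_p|$
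exceeds a constant greater than $1$ for large $p$. By (\ref{delta}), $\delta$ then has one sign on
the whole circle and is bounded away from zero. Since $\int v\,d\theta=0$, we may replace $H(0)$
by the constant $\chi_{\delta>0}$, and Lemma \ref{key} gives the result.
\end{proof}

\end{document}
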